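\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\CC P}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Pic}{\operatorname{Pic}^{\orb}}
\newcommand{\Cl}{\operatorname{Cl}}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title[Negative Sasakian structures]{Negative Sasakian structures on Smale-Barden manifolds of arbitrary second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53D35, 14J17, 14E30}
\keywords{Sasakian, Smale-Barden manifold, Seifert bundle, minimal model}

\begin{document}

\begin{abstract}
We prove that every closed simply connected $5$-manifold with a positive or a null Sasakian structure also has a negative one. This was known for rational homology spheres and for connected sums of copies of $S^2\times S^3$. More generally, the conclusion holds as soon as the manifold has one Sasakian structure which is not of general type. The negative structures are infinite in number, and can be taken $\eta$-Einstein in the spin case. The main construction gives a negative structure on the spin manifold with $H_2=\ZZ^k\oplus A^{2g}$, for any $g\geq1$ and any finite abelian group $A$ generated by $k+1$ elements. This attains Koll\'ar's topological bound.
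\end{abstract}

\maketitle

\section{Introduction}

The Reeb field $\xi$ of a Sasakian structure $(\eta,\xi,\phi,g)$ spans a transversely K\"ahler foliation $\mathcal F_\xi$. The structure is called \emph{positive} or \emph{negative} when the basic Chern class $c_1(\mathcal F_\xi)$ contains a definite $(1,1)$-form of that sign, and \emph{null} when this class vanishes. We consider these notions on \emph{Smale-Barden manifolds}, that is, on closed simply connected $5$-manifolds. Such a manifold $M$ is determined by the group
$$
H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{p,i}\ZZ_{p^i}^{c(p^i)},\qquad k=b_2(M),
$$
and by the Barden invariant $i(M)$, see \cite{B,S}. One has $i(M)=0$ if $M$ is spin, and $i(M)=\infty$ if $w_2:H_2(M,\ZZ)\to\ZZ_2$ is non-zero but kills the torsion. In both cases all $c(p^i)$ are even. Put $t(p)=\#\{i\,|\,c(p^i)>0\}$ and $t(M)=\max_p t(p)$. A Sasakian $M$ satisfies the \emph{G-K condition} (\cite{K1}, \cite[Corollary 10.2.11]{BG}):
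$$
i(M)\in\{0,\infty\},\qquad t(M)\leq k+1,\qquad t(2)\leq k\ \text{ if } i(M)=\infty .
$$

Several problems of Boyer and Galicki \cite[Open Problems 10.3.3, 10.3.4 and 10.3.6]{BG} are cases of the following one.

\begin{question}\label{q:main}
Which Sasakian Smale-Barden manifolds admit negative Sasakian structures?
\end{question}

Mu\~noz, Sch\"utt and Tralle obtained two answers.

\begin{theorem}[\cite{MST}]\label{thm:MST}
A simply connected rational homology $5$-sphere with a positive Sasakian structure has a negative one. Every $\#_k(S^2\times S^3)$ has a negative Sasakian structure.
\end{theorem}

The first assertion completed work of Gomez \cite{G2}, and the second is also proved in \cite{G1}. For manifolds having both torsion and $b_2>0$, the paper \cite{G2} gives families of examples. In particular it realizes each torsion group $\ZZ_n^{2s}$, $n,s>1$, but without prescribing $b_2$.

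We remove the restriction on the homology from Theorem \ref{thm:MST}, and we also weaken positivity. Say that a Sasakian structure is \emph{of general type} if it is quasi-regular and the orbifold canonical class of its leaf space is big. Positive and null structures are not of general type.

\begin{theorem}\label{thm:main}
Let $M$ be a Smale-Barden manifold with a Sasakian structure which is not of general type, for instance a positive or a null one. Then
\begin{itemize}
\item[(N)] $M$ admits infinitely many quasi-regular negative Sasakian structures, with pairwise non-isomorphic orbifold leaf spaces. If $M$ is spin, they can be taken $\eta$-Einstein.
\end{itemize}
\end{theorem}

Non-spin manifolds are included. The argument in \cite[Section 1]{MST} that negative structures force $w_2=0$ applies when $c_1(\mathcal F_\xi)$ is proportional to $[d\eta]_B$. For $b_2>0$ this is an extra condition, and we find many non-spin negative examples.

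We use the minimal model program to restrict the torsion of $M$, as Koll\'ar \cite{K} did in the positive case. The groups which remain are covered by two existence theorems.

\begin{theorem}\label{thm:semi}
Every Smale-Barden manifold with $b_2(M)\geq1$, $t(M)\leq1$ and $i(M)\in\{0,\infty\}$ satisfies {\rm(N)}, with semi-regular structures.
\end{theorem}

\begin{theorem}\label{thm:pencil}
Let $k\geq0$, $g\geq1$, and let $A$ be a finite abelian group generated by $k+1$ elements. Let $M$ be a Smale-Barden manifold with $H_2(M,\ZZ)=\ZZ^k\oplus A^{2g}$. Assume that $M$ is spin, or that $i(M)=\infty$ and $\dim_{\ZZ_2}A/2A\leq k$. Then $M$ satisfies {\rm(N)}.
\end{theorem}

Mu\~noz and Tralle \cite{MT} constructed semi-regular Sasakian structures on the manifolds of Theorem \ref{thm:semi}, with no claim on their sign. We start from their curves and add rational branch curves, a device used in \cite{MST}. Theorem \ref{thm:pencil} builds on an idea of Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite{CMST}. They separate the members of a pencil of plane curves with one base point, and then contract the resulting section. This gives Sasakian examples with $t(M)=k+1$ when $g$ is a triangular number. We need another pencil and another boundary, in order to reach every genus and every $A$ while controlling the canonical class.

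\begin{corollary}\label{cor}
Let $M$ be a Smale-Barden manifold.
\begin{enumerate}
\item If $M$ is Sasakian, it has a Sasakian structure of general type.
\item If $M$ has a Sasakian $\eta$-Einstein structure, for example a Sasaki-Einstein one, it has a Lorentzian Sasaki-Einstein metric.
\item If $M$ is Sasakian and $t(M)\leq1$, it has a negative Sasakian structure.
\item Suppose that the non-zero numbers $c(p^i)$ are all equal. Then $M$ has a negative Sasakian structure if and only if it satisfies the G-K condition.
\end{enumerate}
\end{corollary}

Part (4) shows that the bounds on $A$ in Theorem \ref{thm:pencil} cannot be improved. For this class of manifolds it also answers \cite[Question 10.2.1]{BG}, which asks whether the G-K condition suffices for a Sasakian structure. We do not know whether \emph{every} Sasakian Smale-Barden manifold has a negative structure. The case left open is described at the end of Section \ref{sec:mmp}.

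\section{Cyclic orbifolds and Seifert bundles}

By a \emph{cyclic orbifold} we mean a normal projective surface $X$ with a branch divisor $\Delta=\sum(1-\frac1{m_i})D_i$, $m_i\geq2$, subject to the following conditions. The $D_i$ are smooth irreducible curves, and $\gcd(m_i,m_j)=1$ if $D_i$ and $D_j$ are distinct and meet. Each $x\in X$ has a chart $\CC^2/\ZZ_d$, with $d\geq1$ and a diagonal action which is free away from the origin, in which $\bigcup D_i$ is contained in the two axes. If the axes have multiplicities $m,m'\geq1$, the isotropy group $G_x$ is cyclic of order $dmm'$. The group $\pi_1^{\orb}(X)$ is the fundamental group of $X-(\operatorname{Sing}X\cup\bigcup D_i)$ modulo the $m_i$-th powers of the meridians of the $D_i$.

The group $\Pic(X)$ of orbifold line bundles is generated by the Weil divisors and the $\frac1{m_i}D_i$, modulo principal divisors. It contains $K_X^{\orb}=K_X+\Delta$. We call $L\in\Pic(X)$ \emph{faithful} if every $G_x$ acts faithfully on its fiber. If $L$ is ample and faithful, its circle bundle $M_L$ is a quasi-regular Sasakian manifold with leaf space $(X,\Delta)$. Every quasi-regular Sasakian $5$-manifold is a Seifert bundle of this kind \cite[Theorems 7.5.1 and 7.5.2]{BG}. The structure is negative exactly when $K_X^{\orb}$ is ample \cite[Section 2]{MST}, and it is called \emph{semi-regular} if $X$ is smooth.

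\begin{theorem}[{\cite{K1}, \cite[Theorem 36]{M}}]\label{thm:H2}
Let $M\to(X,\Delta)$ be a Seifert bundle with $H_1(M,\ZZ)=0$. Then $H^2(X,\ZZ)\to\bigoplus H^2(D_i,\ZZ_{m_i})$ is surjective and
\begin{equation}\label{eq:H2}
H_2(M,\ZZ)=\ZZ^{k}\oplus\bigoplus_i\ZZ_{m_i}^{2g(D_i)},\qquad k=b_2(X)-1 .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:faithful}
Let $D,D'$ be the axes at $x$, with multiplicities $m,m'$. Then $K_X^{\orb}$ is faithful at $x$ if and only if $m'D+mD'$ generates the local class group $\ZZ_d$. In particular, it is faithful at all smooth points of $X$.
\end{lemma}

\begin{proof}
Near $x$ we have $K_X^{\orb}\sim-\frac1mD-\frac1{m'}D'$. A multiple $jK_X^{\orb}$ is therefore trivial near $x$ exactly when $j=j'mm'$ and $j'(m'D+mD')$ is Cartier at $x$. Faithfulness means that the least such $j>0$ is $dmm'$.
\end{proof}

The next result reduces our constructions to statements about orbifolds.

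\begin{proposition}\label{prop:bundle}
Let $(X,\Delta)$ be a cyclic orbifold with $X$ rational, $b_2(X)=k+1$ and $\pi_1^{\orb}(X)=1$. Assume that $K=K_X^{\orb}$ is ample and faithful.
\begin{enumerate}
\item The spin Smale-Barden manifold with homology \eqref{eq:H2} has a negative Sasakian $\eta$-Einstein structure with leaf space $(X,\Delta)$.
\item Assume in addition that
\begin{enumerate}
\item $k\geq1$, and at most $k$ of the $m_i$ are even;
\item every $x$ with $|G_x|$ even lies on some $D_i$ with $m_i$ even;
\item if all $m_i$ are odd, then $K_X\notin2\Cl(X)$.
\end{enumerate}
Then the Smale-Barden manifold with homology \eqref{eq:H2} and $i(M)=\infty$ has a negative Sasakian structure with leaf space $(X,\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Pi=\Pic(X)$. Since $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$ and $\pi_1^{\orb}(X)=1$, we have
$$
\Pi=H^2_{\orb}(X,\ZZ)=\operatorname{Hom}(\pi_2^{\orb}(X),\ZZ)\cong\ZZ^{k+1}.
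$$
Let $L\in\Pi$ be ample, faithful and primitive. In the exact sequence $\pi_2^{\orb}(X)\to\ZZ\to\pi_1(M_L)\to1$, the first map is evaluation of $c_1(L)$, which is onto. So $M_L$ is simply connected, and its homology is \eqref{eq:H2}. The Gysin sequence gives $H^2(M_L,\ZZ)=\Pi/\ZZ L$, and $w_2(M_L)$ is the reduction of the image of $K$. Hence $M_L$ is spin if $K\in\ZZ L+2\Pi$. Otherwise $i(M_L)=\infty$, because the reduction of an integral class kills the torsion of $H_2$. Note also that a root of a faithful bundle is faithful.

(1) Write $K=rL$ with $r>0$ and $L$ primitive. Then $M_L$ is spin, and $c_1(\mathcal F_\xi)$ is a negative multiple of $[d\eta]_B$. The transverse Aubin-Yau theorem deforms the structure to an $\eta$-Einstein one with the same leaf space \cite{BGM}.

(2) First, $K\notin2\Pi$. If some $m_i$ is even, this follows from faithfulness. If all are odd, then $\Delta\in2\Pi$ and $\Cl(X)$ has odd index in $\Pi$, so it follows from (c).

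Let $V\subset\Pi/2\Pi$ consist of the classes on which all involutions in the groups $G_x$ act trivially. By (b), each such involution is the reflection along some $D_i$ with $m_i$ even. Its action on a line bundle is constant along $D_i$, so $\operatorname{codim}V\leq k$ by (a). If some $m_i$ is even, then $K\notin V$. If none is, then $V=\Pi/2\Pi$ has at least four elements. In both cases there is $\Theta\in\Pi$ whose class lies in $V-\{0,K\}$.

Let $Q$ be the least common multiple of the $|G_x|$, and let $Q'$ be its odd part. For large $j$ the bundle
$$
L'=(1+2jQ)K+Q'\Theta
$$
is ample. Every element of prime order in a group $G_x$ acts on $L'$ as it does on $K$, so $L'$ is faithful. Write $L'=rL$ with $r>0$ and $L$ primitive. Since $L'\equiv K+\Theta\not\equiv0\pmod2$, the integer $r$ is odd and $L\equiv K+\Theta$. Thus $K$ is congruent to neither $0$ nor $L$, and $i(M_L)=\infty$.
\end{proof}

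We also need the following case of a theorem of Nori.

\begin{proposition}[\cite{N}]\label{prop:nori}
Let $X$ be a smooth simply connected projective surface. The complement of a normal crossing union of smooth curves of positive self-intersection in $X$ has abelian fundamental group.
\end{proposition}

\section{Semi-regular negative Sasakian structures}\label{sec:semi}

In this section we prove Theorem \ref{thm:semi}. The hypothesis means that
$$
H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{i=1}^r\ZZ_{m_i}^{2g_i},\qquad k\geq1,\ r\geq0,
$$
with $g_i\geq1$ and pairwise coprime $m_i\geq2$.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Let $Y$ be the Hirzebruch surface $\FF_0$ if there is an $i$ with $m_i$ and $g_i$ both even, and let $Y=\FF_1$ otherwise. Let $C$ be a fiber. Let $R$ be the very ample class with $R\cdot C=1$ and with $R^2=2$ on $\FF_0$, $R^2=3$ on $\FF_1$. The classes $R,C$ form a basis of $H_2(Y,\ZZ)$. Take general curves
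$$
D_i\in|2R+(g_i+1-R^2)C|.
$$
These systems are very ample, and $g(D_i)=g_i$ by adjunction. The class of $D_i$ is not divisible by an odd prime. When $m_i$ is even it is not divisible by $2$ either, by the choice of $Y$.

Let $X$ be the blow-up of $Y$ at $k-1$ points outside the $D_i$, with exceptional curves $E_j$. Put $R_0=R$ and $R_j=R-E_j$. Each $|R_j|$ is base point free, $R_j^2>0$, and its general member is a smooth rational curve. The sum $G=\sum_{j=0}^{k-1}R_j$ is ample by Nakai's criterion, since $R_j\cdot E_j=1$ and $R$ is positive on all curves other than the $E_j$.

Fix an integer $c>0$ such that $K_X+\frac c2G$ is ample, and take $c$ general members of each $|R_j|$. By Bertini's theorem, these curves and the $D_i$ have normal crossings. Give $D_i$ the multiplicity $m_i$. Give the rational curves distinct odd prime multiplicities dividing no $m_i$. Then $K_X^{\orb}-(K_X+\frac c2G)$ is nef, so $K_X^{\orb}$ is ample. It is faithful by Lemma \ref{lem:faithful}.

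By Proposition \ref{prop:nori}, $\pi_1^{\orb}(X)$ is abelian. It is therefore the cokernel of the intersection map $H_2(X,\ZZ)\to\bigoplus_\Gamma\ZZ_{m_\Gamma}$, where $\Gamma$ runs over the branch curves and $m_\Gamma$ is the multiplicity. The $m_\Gamma$ are pairwise coprime, and no prime factor of $m_\Gamma$ divides the class of $\Gamma$. Hence the cokernel is trivial.

Proposition \ref{prop:bundle}(1) now gives the spin case. For the non-spin case, note that at most one multiplicity is even. If none is, then $Y=\FF_1$ and $K_X$ is not divisible by $2$. So Proposition \ref{prop:bundle}(2) applies. Varying the primes gives infinitely many orbifolds.
\end{proof}

The sphere $S^5$ satisfies (N) as well. Indeed, the same argument applies to $\CP^2$ with four general lines of distinct large prime multiplicities; compare \cite[Proposition 10.3.13]{BG}.

\section{Quasi-regular negative Sasakian structures with torsion $A^{2g}$}\label{sec:pencil}

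We turn to Theorem \ref{thm:pencil}. The case $A=0$ was settled in Section \ref{sec:semi}. So write
$$
A=\ZZ_{m_0}\oplus\dots\oplus\ZZ_{m_s},\qquad m_i\geq2,\quad 0\leq s\leq k,
$$
and set
$$
\nu=2g+1,\quad N=2\nu,\quad a=(s+1)m_0,\quad n=Na-1,\quad d=a+sn .
$$
Then $n$ is odd and coprime to $Nm_0$. Since $d-s(m_0+n)=m_0$, we also have
\begin{equation}\label{eq:gcd}
\gcd(m_0+n,d)=1 .
\end{equation}
Let $f=y^2-x^\nu$, and fix distinct $t_0,\dots,t_s\in\CC^*$. In any compactification of $\CC^2$, we denote by $F_i$, $B$ and $B'$ the closures of $\{f=t_i\}$, $\{y=0\}$ and $\{x=0\}$. Inside $\CC^2$ these curves have normal crossings.

\begin{proposition}\label{prop:Y}
There is a normal projective surface $Y=\CC^2\cup H\cup E_1\cup\dots\cup E_s$, with $H$ and the $E_j$ irreducible curves and $b_2(Y)=s+1$, having the following properties.
\begin{enumerate}
\item $Y$ has two singular points $q,q'$, cyclic of orders $n,d$. The axes at $q$ are $B,B'$, and the axes at $q'$ are $H,F_0$. The curves $B,B'$ meet the boundary only at $q$, and $F_1,\dots,F_s$ lie in the smooth locus.
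\item $F_0,\dots,F_s$ are pairwise disjoint smooth curves of genus $g$. Moreover $F_0\cdot H=\frac1d$, and $F_i\cdot H=0$, $F_i\cdot E_j=\delta_{ij}$ for $i,j\geq1$.
\item The orders of $(x,y,f-t_i)$ are $(-2a,-\nu a,-n)$ along $H$, and $(-2,-\nu,\delta_{ij})$ along $E_j$.
\item $K_Y+B+B'\sim N\sum E_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $\mathbb P(2,\nu,1)=\CC^2\cup L_\infty$. We have $L_\infty^2=\frac1N$. The curve $L_\infty$ meets $B$ at a singular point of order $2$, and $B'$ at one of order $\nu$. The closures of all the fibers of $f$ meet $L_\infty$ only at the smooth point $b=[1:1:0]$. There are local coordinates $(w,z)$ at $b$ with
$$
x=w^{-2},\quad y=(\text{unit})\,w^{-\nu},\quad f-t_0=\frac z{w^N},\quad
\omega:=\frac{dx\wedge dy}{xy}=(\text{unit})\,\frac{dw\wedge dz}{w}.
$$
Namely, at the point $[1:v:w]$ take $z=v^2-1-t_0w^N$.

Make the toric modification at $b$ whose rays, written as $(\operatorname{ord}w,\operatorname{ord}z)$, are
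$$
L_\infty=(1,0),\qquad H=(a,1),\qquad S=(1,N),\qquad F_0=(0,1).
$$
The consecutive determinants are $1,n,1$. So the only new singular point is $H\cap S$, of order $n$, and
$$
L_\infty^2=\frac1N-a=-\frac nN,\qquad S^2=-\frac an .
$$
The function $f$ restricts to a coordinate on $S$. The $F_i$ meet $S$ transversally at distinct smooth points, and they miss $H$ and $L_\infty$. Blow up $S\cap F_j$ for $j=1,\dots,s$, and call the exceptional curves $E_j$. Now $S^2=-\frac dn$.

On the minimal resolution, the preimages of $L_\infty$ and $S$ are disjoint negative definite chains of smooth rational curves. The two ends of the first are met transversally by $B$ and $B'$. Those of the second are met by $H$ and $F_0$. The determinants of the chains are, up to sign, $2\nu\cdot\frac nN=n$ and $n\cdot\frac dn=d$. Hence $L_\infty$ and $S$ contract to cyclic quotient singularities $q,q'$ with the stated orders and axes (see \cite[Section 3]{CMST} and \cite[Theorem 4.15]{KM}). All curves in these chains have square at most $-2$, except for $S$ when $s=0$. In that case the contraction simply deletes the ray $(1,N)$.

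Let $Y$ be the contracted surface. It is projective because its singularities are rational, and $b_2(Y)=1+(2+s)-2$. Assertions (1), (2) and (3) can be read off from the construction. Finally, $\omega$ has simple poles along $B$ and $B'$, and order $\beta-1$ along the divisor of a primitive ray $(\alpha,\beta)$. So it has order $0$ along $H$, order $N-1$ along $S$, and order $N$ along $E_j$. This proves (4).
\end{proof}

Since $\CC^2$ has trivial class group and only constant units, $H,E_1,\dots,E_s$ form a basis of $\Cl(Y)$. Put $P=aH+\sum E_j$. Part (3) gives
\begin{equation}\label{eq:classes}
B'\sim2P,\qquad B\sim\nu P,\qquad F_0\sim nH,\qquad F_j\sim nH-E_j\quad(j\geq1).
\end{equation}

\begin{lemma}\label{lem:ample}
The divisor $\Lambda=K_Y+B+B'+\sum_{i=0}^s(1-\frac1{m_i})F_i$ is ample.
\end{lemma}

\begin{proof}
We have $\Lambda\sim_\QQ N\sum E_j+\sum(1-\frac1{m_i})F_i$. By \eqref{eq:classes}, this is equivalent to a combination of $H,E_1,\dots,E_s$ with all coefficients positive. Every other curve in $Y$ meets the boundary. By Nakai's criterion it is therefore enough to test $\Lambda$ on $H$ and the $E_j$. From \eqref{eq:classes} and Proposition \ref{prop:Y}(2),
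$$
H\cdot E_j=\frac1d,\qquad F_0\cdot E_j=\frac nd,\qquad E_i\cdot E_j=\frac nd-\delta_{ij}.
$$
Thus $\Lambda\cdot H=\frac1d(Ns+1-\frac1{m_0})>0$. Using $Na=n+1$, we get
$$
\Lambda\cdot E_j=-\frac{Na}d+\Big(1-\frac1{m_0}\Big)\frac nd+1-\frac1{m_j}
=1-\frac1{m_j}-\frac{1+n/m_0}{d}.
$$
Here $s\geq1$, so $d\geq n+4$ and the last fraction is less than $\frac12$. Hence $\Lambda\cdot E_j>0$.
\end{proof}

Next we adjust the Betti number. Put $r=k-s$, and let $\sigma:X\to Y$ be the composition of $r$ blow-ups. The first is at the origin of $\CC^2$, and each later one is at the point where the newest exceptional curve meets $B'$. Then $b_2(X)=k+1$. We obtain a sequence of smooth rational curves
$$
C_0=B,\ C_1,\ \dots,\ C_r,\ C_{r+1}=B',
$$
with $C_j^2=-2$ for $1\leq j<r$, and $C_r^2=-1$ if $r\geq1$. For distinct primes $\ell_0,\dots,\ell_{r+1}$ not dividing $Na\,m_0\cdots m_s$, the divisor
\begin{equation}\label{eq:Delta}
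\Delta=\sum_{i=0}^s\Big(1-\frac1{m_i}\Big)F_i+\sum_{j=0}^{r+1}\Big(1-\frac1{\ell_j}\Big)C_j
\end{equation}
makes $X$ a cyclic orbifold. We abbreviate $\ell=\ell_0$ and $\ell'=\ell_{r+1}$.

\begin{proposition}\label{prop:K}
There are infinitely many choices of the $\ell_j$ for which $K_X^{\orb}$ is ample and faithful.
\end{proposition}

\begin{proof}
All the blow-ups are at nodes of the total transform of $B+B'$. Therefore
$$
K_X^{\orb}=\sigma^*\Lambda-\sum_{j=0}^{r+1}\frac1{\ell_j}C_j .
$$
Put $c_j=\sqrt{j+1}$ for $0\leq j\leq r$, and take $c_{r+1}>0$ small. The divisor $Z=-\sum c_jC_j$ is $\sigma$-ample, because
$$
Z\cdot C_j=2c_j-c_{j-1}-c_{j+1}>0\quad(1\leq j<r),\qquad Z\cdot C_r=c_r-c_{r-1}-c_{r+1}>0\quad(r\geq1).
$$
So $\sigma^*\Lambda+\varepsilon_0Z$ is ample for some $\varepsilon_0>0$. Ampleness is an open condition and $\sigma^*\Lambda$ is nef. Hence $(c_j)$ has a neighbourhood $W$ such that $\sigma^*\Lambda-\varepsilon\sum c_j'C_j$ is ample for all $(c_j')\in W$ and $0<\varepsilon\leq\varepsilon_0$. By the prime number theorem for arithmetic progressions, for every small $\varepsilon$ there are distinct large primes $\ell_j$ with
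$$
\big(1/(\varepsilon\ell_j)\big)_j\in W,\qquad \ell\equiv\nu,\quad\ell'\equiv2\pmod n .
$$
For these primes $K_X^{\orb}$ is ample.

It remains to apply Lemma \ref{lem:faithful} at $q$ and $q'$. The local class group $\ZZ_n$ at $q$ is generated by the axis $B'\sim2P$, and hence by $P$. We have $\ell'B+\ell B'\sim(\nu\ell'+2\ell)P$, and $\nu\ell'+2\ell\equiv2N$ is a unit modulo $n$. The local class group $\ZZ_d$ at $q'$ is generated by the axis $H$, which has multiplicity $1$. There $m_0H+F_0\sim(m_0+n)H$ is a generator by \eqref{eq:gcd}.
\end{proof}

\begin{proposition}\label{prop:pi1}
The orbifold defined by \eqref{eq:Delta} has $\pi_1^{\orb}(X)=1$.
\end{proposition}

\begin{proof}
Let $T=\CC-\{t_0,\dots,t_s\}$. The group $\Phi=\pi_1(T)$ is free on loops $\gamma_i$ around the $t_i$, chosen so that $\gamma_\infty=(\gamma_0\cdots\gamma_s)^{-1}$ is a loop around $\infty$. Let $U=f^{-1}(T)\subset\CC^2$, with multiplicities $\ell'$ on $\{x=0\}$ and $\ell$ on $\{y=0\}$. We claim that the winding numbers of $x$ and $y$, together with $f_*$, give an isomorphism
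\begin{equation}\label{eq:piU}
\pi_1^{\orb}(U)\cong\ZZ_{\ell'}\times\ZZ_\ell\times\Phi .
\end{equation}
The first two factors correspond to the cover $(u,v)\mapsto(u^{\ell'},v^\ell)$. Its total space is $h^{-1}(T)$, where $h=v^{2\ell}-u^{\nu\ell'}$. Since $h$ is weighted homogeneous, it is a fiber bundle over $\CC^*$, and the preimage of a small disc around $0$ is contractible. The fibers are connected. By van Kampen's theorem, filling in the fiber over $0$ kills the fundamental group of the general fiber and the loop around $0$, and nothing else. So $h_*:\pi_1(h^{-1}(T))\to\Phi$ is an isomorphism, and \eqref{eq:piU} follows.

The group $\pi_1^{\orb}(X)$ is a quotient of \eqref{eq:piU}. By Proposition \ref{prop:Y}(3), the meridians of $F_i$, $E_j$ and $H$ are conjugate to
$$
(0,0,\gamma_i),\qquad(-2,-\nu,\gamma_j),\qquad(-2a,-\nu a,\gamma_\infty^{\,n}).
$$
In $\pi_1^{\orb}(X)$ the last two are trivial, and $\gamma_i^{m_i}=1$. For $j\geq1$, raising the meridian of $E_j$ to the power $\ell\ell'$ gives $\gamma_j^{\ell\ell'}=1$. Hence $\gamma_j=1$. So $\pi_1^{\orb}(X)$ is a quotient of the cyclic group $\ZZ_{\ell'}\times\ZZ_\ell\times\ZZ_{m_0}$. There the meridian of $H$ equals $(-2a,-\nu a,-n)$, which is a generator.
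\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
The branch curves of positive genus are the $F_i$, so the group \eqref{eq:H2} is $\ZZ^k\oplus A^{2g}$. The spin case follows from Propositions \ref{prop:K}, \ref{prop:pi1} and \ref{prop:bundle}(1).

For $i(M)=\infty$ we check the conditions of Proposition \ref{prop:bundle}(2). Here $k\geq1$, and the number of even multiplicities is $\dim A/2A\leq k$. This is (a). The isotropy at $q$ has odd order $n\ell\ell'$. If $m_0$ is even, then $q'$ lies on the curve $F_0$ of even multiplicity. If $m_0$ is odd, then $m_0+n$ is even, so $d$ is odd by \eqref{eq:gcd}. This gives (b). Finally,
$$
K_Y\sim-(\nu+2)P+N\sum E_j\equiv P\pmod2 .
$$
If all $m_i$ are odd, then $P$ is not divisible by $2$, since either $s\geq1$ or $a=m_0$. As $\sigma_*K_X=K_Y$, condition (c) holds too.
\end{proof}

\section{Sasakian structures which are not of general type}\label{sec:mmp}

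We now prove Theorem \ref{thm:main}. The missing ingredient is the following restriction on the torsion.

\begin{proposition}\label{prop:torsion}
Let $M$ be a Smale-Barden manifold with $b_2(M)=k$ which has a Sasakian structure not of general type. Then the torsion of $H_2(M,\ZZ)$ is either $\ZZ_m^{2g}$ for some $m,g\geq1$, or $A\oplus A$ with $A$ generated by $k$ elements.
\end{proposition}

\begin{proof}
We first reduce to a quasi-regular structure. If the given one is irregular, the closure of its Reeb flow is a torus of dimension at least $2$. Replace the Reeb field by a nearby rational element of the Lie algebra of this torus \cite{R}. The new structure is quasi-regular, and a torus of positive dimension acts effectively on its leaf space $(X,\Delta)$. If $K_X+\Delta$ were big, then $X-(\operatorname{Sing}X\cup\operatorname{Supp}\Delta)$ would be of log general type. Its automorphism group would then be finite \cite[Theorem 11.12]{I}, which is impossible. So in all cases $M$ is a Seifert bundle over a cyclic orbifold $(X,\Delta)$ with $K_X+\Delta$ not big.

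Since $\pi_1^{\orb}(X)=1$, the smooth locus of $X$ is simply connected. Hence all smooth projective models of $X$ have irregularity zero. Let $D_1,\dots,D_r$ be the branch curves of positive genus. By Theorem \ref{thm:H2} we may assume $r\geq1$. Put $\Delta_+=\sum_{i\leq r}(1-\frac1{m_i})D_i$. The pair $(X,\Delta_+)$ is klt, and $K_X+\Delta_+$ is not big.

By the minimal model program and the abundance theorem for klt surfaces \cite{KM,F}, there is a birational morphism to a klt pair $(Y,\Delta_Y)$ of one of two kinds. Either it is a Mori fiber space, or $K_Y+\Delta_Y$ is semiample of Iitaka dimension $0$ or $1$. Since $Y$ has rational singularities, only rational curves are contracted. Thus the images $D_i'$ of the $D_i$ are curves of positive geometric genus, and $\Delta_Y=\sum(1-\frac1{m_i})D_i'\neq0$.

If the Iitaka dimension is $0$, then $K_Y\equiv-\Delta_Y$ is not pseudo-effective. In that case we go on with the minimal model program for $K_Y$ until we reach a Mori fiber space. Again no $D_i'$ is contracted, and the relation $K_Y+\Delta_Y\equiv0$ is preserved. Altogether we arrive at one of the following cases, in which any fibration has base $\CP^1$.
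\begin{enumerate}
\item[(a)] $Y$ has Picard number $1$, $-K_Y$ is ample, and $-(K_Y+\Delta_Y)$ is nef.
\item[(b)] $Y$ has a fibration with general fiber $F\cong\CP^1$ and $\Delta_Y\cdot F\leq2$.
\item[(c)] $Y$ has a fibration with general fiber $F$ of genus $1$ and $\Delta_Y\cdot F=0$.
\end{enumerate}

In case (a), take a resolution $\tilde Y$ on which the strict transform $\tilde D_i$ of $D_i'$ is smooth. As $H^1(K_{\tilde Y})=0$, the restriction $H^0(K_{\tilde Y}+\tilde D_i)\to H^0(K_{\tilde D_i})$ is onto, and its target is non-zero. So $K_Y+D_i'$ is equivalent to an effective divisor. Therefore $D_i'\equiv-\lambda_iK_Y$ with $\lambda_i\geq1$. In case (b), all components of fibers are rational. So $D_i'$ dominates $\CP^1$, with degree $D_i'\cdot F\geq2$. In both cases we obtain
$$
\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)\leq1 .
$$
Hence $r=1$, or $r=2$ and $m_1=m_2=2$. By Theorem \ref{thm:H2}, the torsion has the form $\ZZ_m^{2g}$.

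In case (c), the $D_i$ lie in fibers of the induced genus one fibration on $X$, so they have genus $1$. The torsion is then $A\oplus A$ with $A=\bigoplus_{i\leq r}\ZZ_{m_i}$. Fix a prime $p$. By the surjectivity in Theorem \ref{thm:H2}, the classes of the $D_i$ with $p\,|\,m_i$ are linearly independent modulo $p$ in $H_2(X,\ZZ)/\mathrm{torsion}$. So they are independent over $\QQ$. They lie in the hyperplane $F^\perp\subset H_2(X,\QQ)$, which has dimension $k$. Thus $\dim A/pA\leq k$ for every $p$, and $A$ is generated by $k$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M$ is Sasakian, $i(M)\in\{0,\infty\}$. Moreover $i(M)=\infty$ forces $k\geq1$. So both kinds of torsion in Proposition \ref{prop:torsion} satisfy the hypotheses of Theorem \ref{thm:pencil}, the first with $A=\ZZ_m$ and the second with $g=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
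(1) Quasi-regular negative structures are of general type, so this follows from Theorem \ref{thm:main}.

(2) An $\eta$-Einstein structure is positive, null or negative, and it forces $M$ to be spin \cite[Theorem 14]{BGM}. By Theorem \ref{thm:main}, $M$ has a negative $\eta$-Einstein structure. Such a structure gives a Lorentzian Sasaki-Einstein metric \cite{BGM}.

(3) For $k\geq1$ use Theorem \ref{thm:semi}. For $k=0$ use (1): the leaf space has $b_2=1$, so a big class on it is ample.

(4) The G-K condition is necessary. Conversely, assume it holds, and let $2g$ be the common value of the non-zero $c(p^i)$ (take $g=1$ if there are none). The torsion is $A^{2g}$ with $A=\bigoplus_{c(p^i)>0}\ZZ_{p^i}$, and $\dim A/pA=t(p)$. So Theorem \ref{thm:pencil} applies.
\end{proof}

The strongest possible answer to Question \ref{q:main} remains open.

\begin{question}
Does every Sasakian Smale-Barden manifold admit a negative Sasakian structure?
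\end{question}

By our results, a counterexample would have $b_2\geq1$ and $t(M)\geq2$. Its non-zero numbers $c(p^i)$ would not all be equal, and all of its Sasakian structures would be of general type. In this situation one can pass to the log canonical model of the leaf space. This makes the canonical class ample, but it lowers $b_2$. In Sections \ref{sec:semi} and \ref{sec:pencil} we raised $b_2$ with the help of rational branch curves, and we know of no substitute for them on an arbitrary surface of log general type.

\end{document}
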